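# A direct proof of the Kashiwara–Malgrange theorem for meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi attached b-functions $b_{f,m}$ to a meromorphic germ $f$ in $n$ variables. He proved that their roots give Milnor monodromy eigenvalues, and give all of them when $m\ge 2n$. We give a short proof that uses no V-filtrations, nearby cycles, Riemann–Hilbert correspondence or Hodge theory. It works for $m\ge n$. A separate complement shows that the optimal threshold is $n-1$.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n$. Let $F,G\in\mathcal O_{X,x_0}$ be nonzero coprime germs with $F(x_0)=0$, and put $f=F/G$. For an integer $m\ge0$, consider the polynomials $b(s)$ that satisfy some equation
$$
b(s)\,G^{-m}f^s=\sum_{k=1}^N P_k(s)\,G^{-m}f^{s+k},\qquad P_k\in\mathcal D_{X,x_0}[s]. \tag{1}
$$
They form an ideal of $\mathbb C[s]$. Let $b_{f,m}$ be its generator, and put
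$$R_m=\{e^{2\pi i\alpha}: b_{f,m}(\alpha)=0\}.$$

Let $B$ be the ball of radius $\varepsilon$ about a point $x\in F^{-1}(0)$. For $0<\delta\ll\varepsilon\ll1$, the function $f$ fibres the tube
$$T=B\cap\{G\ne0,\ 0<|f|<\delta\}$$
over a punctured disc, and shrinking the radii induces homotopy equivalences. This is the Milnor fibration of [GLM]. Let $M_x$ be its fibre and $\Phi$ the counterclockwise monodromy on $H^*(M_x,\mathbb C)$. Let $E$ be the set of numbers that occur, in every neighbourhood of $x_0$, as an eigenvalue of $\Phi$ at some point $x$. The proof will show that using all $x$ in one small neighbourhood gives the same set.

**Theorem.** *Let $m\ge0$.*

- **(a)** *$b_{f,m}\ne0$.*
- **(b)** *$R_m\subset E$.*
- **(c)** *If $m\ge n$, then $R_m=E$.*

### Previous work

For $G=1$, the equality is due to Malgrange [Ma] and Kashiwara [K83]. Takeuchi [Ta] proved (a), (b), and (c) for $m\ge2n$. His proof uses:

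- the V-filtration of a regular holonomic module supported on the graph of $f$;
- Kashiwara's theorem identifying its graded pieces with nearby cycles;
- the meromorphic nearby cycles of Nguyen and Takeuchi [NT];
- Saito's Hodge-theoretic bound on the roots of b-functions [Sa].

Àlvarez Montaner, González Villa, León-Cardenal and Núñez-Betancourt [AGLN] gave other proofs of (a) for polynomial $F,G$, and for $m=0$. I know of no other proof of (b) or (c). Related theorems on Bernstein–Sato ideals [BVWZ, Wu] rest on the theory of relative holonomic modules.

### What is new

The proof below uses none of the four listed tools, and it replaces $2n$ by $n$. It quotes no result relating b-functions to monodromy, so the case $G=1$ is proved along the way.

A geometric series reduces (1) to an ordinary Bernstein equation, which gives (a). A root yields a proper submodule of a rank one connection, and hence a cohomology class, which gives (b). Two applications of the Dolbeault lemma give (c).

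Several ideas are borrowed. Passing from holomorphic to antiholomorphic forms through analytically continued currents is Barlet's idea [Ba]. The pole order bound in Step 1 of Proposition 5 is a local twisted analogue of that of Deligne and Dimca [DD]. Rank one local systems are used to detect eigenvalues as in [BVWZ]. Lemma 2 is standard (compare [K76]), and we include its proof.

### Notation and classical tools

We work on $W=X\times\mathbb C_t$ near $p=(x_0,0)$, and write $\mathcal D=\mathcal D_{W,p}$. Let $g\not\equiv0$ be holomorphic and $\alpha\in\mathbb C$. Let $L_\alpha$ be the local system $\mathbb C\,t^{-\alpha}$ on $\{t\neq 0\}$. For $q\in\{t=0\}$ put
$$H^k_q(g,\alpha)=\varinjlim_{\Omega\ni q}H^k(\Omega\setminus\{tg=0\},L_\alpha).$$
This depends only on $\alpha$ modulo $\mathbb Z$. It is computed by the complex of multivalued forms $t^\alpha\omega$, where $\omega$ is a smooth form, or equally a current, on $\Omega\setminus\{tg=0\}$. De Rham complexes $\mathrm{DR}$ start in degree $0$.

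**(A) Bernstein equations** [K78]. The modules $\mathcal O_W[1/g]$ and $\mathcal O_W[1/(tg)]t^\alpha$ are holonomic. For each meromorphic germ $u$ at $p$, some nonzero polynomial $\beta$ satisfies $\beta(s)ut^s\in\mathcal D[s]\,ut^{s+1}$. We write $\beta_u$ for the generator of the ideal of such $\beta$.

**(B) Supports** [K75; HTT, Ch. 4]. If $\mathcal M$ is holonomic, then $\mathcal H^k\mathrm{DR}(\mathcal M)$ vanishes outside an analytic set of codimension at least $k$. Near a general point of a codimension $k$ component of its support, $\mathcal M$ is the direct image of a nonzero connection on that component. Hence $\mathcal H^k\mathrm{DR}(\mathcal M)\ne0$ there.

**(C) The meromorphic de Rham theorem** [Gr, De]. The stalk of $\mathcal H^k\mathrm{DR}(\mathcal O_W[1/(tg)]t^\alpha)$ at $q$ is $H^k_q(g,\alpha)$.

**(D) Subanalytic sets** [BM, Ha]. Finitely many subanalytic sets can be triangulated simultaneously. Compact subanalytic chains have finite volume and satisfy Stokes' formula. If $g=0$ implies $t=0$ on a compact subanalytic set, then $|g|\ge c|t|^\nu$ on that set for some $c,\nu>0$ (Łojasiewicz).

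## 2. A generating function, and the proof of (a)

Put $h=F-tG$ and
$$u_m=\frac{G^{1-m}}{h}=\frac{G^{-m}}{f-t}=\sum_{j\ge0}G^{-m}f^{-j-1}t^j .$$
The expansion is valid where $FG\ne0$ and $|t|<|f|$.

**Lemma 1.** *The polynomial $b_{f,m}$ divides $\beta_{u_m}$, so (a) holds. Conversely, $\beta_{u_m}$ divides $(s+1)\cdots(s+N)\,b_{f,m}$ for some $N$.*

*Proof.* Write $u=u_m$, $\beta=\beta_u$, and $\beta(s)ut^s=Put^{s+1}$.

We first make $P$ polynomial in $t$. Divide the equation by $t^s$, compare powers of $s$, and clear denominators. This gives a finite linear system over $\mathcal O_{X,x_0}[t]$ for the coefficients of $P$. The ring $\mathcal O_{W,p}$ is faithfully flat over the localization of $\mathcal O_{X,x_0}[t]$ at $p$, since these noetherian local rings have the same completion. So the system has a solution in that localization. Dividing a common denominator $a(x,t)$ by the unit $a(x,0)$, we may assume that $a=1+ta'$. Now replace $P$ by $aP-a'\beta$.

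We can therefore write
$$\beta(s)\,ut^s=\sum_{k=1}^NP_k(s)\,ut^{s+k}+\partial_t\big(P'ut^{s+1}\big),\qquad P_k\in\mathcal D_{X,x_0}[s].$$
For a negative integer $s$ we have $\operatorname{Res}_{t=0}ut^s\,dt=G^{-m}f^s$. Taking residues gives (1), with $b=\beta$, for all integers $s<-N$. After division by $f^s$ both sides are polynomial in $s$, so (1) holds identically.

Conversely, suppose (1) holds. Put $\vartheta=-\partial_tt$, so that $\vartheta t^j=(-j-1)t^j$, and set
$$L=b(\vartheta)-\sum_{k=1}^NP_k(\vartheta)t^k,\qquad c(s)=(s+1)\cdots(s+N).$$
For $j\ge N$, the coefficient of $t^j$ in $Lu$ vanishes, by (1) at $s=-j-1$. Hence $c(\vartheta)Lu=0$. Since $t^s\vartheta t^{-s}=s-\partial_tt$, the operator $t^sc(\vartheta)Lt^{-s}$ is congruent to $c(s)b(s)$ modulo $\mathcal D[s]t$. It kills $ut^s$, so $\beta$ divides $cb$. ∎

**Lemma 2.** *Let $u,v$ be nonzero meromorphic germs at $p$.*

- **(i)** *If $v\in\mathcal D[t^{-1}]u$, then every root of $\beta_v$ is congruent modulo $\mathbb Z$ to a root of $\beta_u$.*
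- **(ii)** *If $\alpha$ is a root of $\beta_u$ and $\alpha-1,\alpha-2,\dots$ are not, then $ut^\alpha\notin\mathcal D\,ut^{\alpha+1}$.*

*Proof.* The modules $\Lambda_k(u)=\mathcal D[s]\,ut^{s+k}$, for $k\in\mathbb Z$, decrease with $k$ and satisfy $\beta_u(s+k)\Lambda_k(u)\subset\Lambda_{k+1}(u)$. Their union is $\Lambda(u)=(\mathcal D[t^{-1}]u)[s]\,t^s$.

(i) Since $\mathcal D[s]$ is noetherian, $\Lambda_0(u)\cap\Lambda(v)\subset\Lambda_{1-l}(v)$ for large $l$. Substituting $s+l$ for $s$ gives $\Lambda_l(u)\cap\Lambda(v)\subset\Lambda_1(v)$. Also $vt^s\in\Lambda_{-l}(u)$ for large $l$. Thus $\beta_v$ divides $\prod_{k=-l}^{l-1}\beta_u(s+k)$.

(ii) Suppose $ut^\alpha=Put^{\alpha+1}$. Then $ut^s-Put^{s+1}=(s-\alpha)w$ with $w\in\Lambda(u)$, say $w\in\Lambda_{-l}(u)$ with $l\ge1$. Put $c(s)=\beta_u(s-1)\cdots\beta_u(s-l)$. Then $c\beta_uw\in\Lambda_1(u)$, so $\frac{c\beta_u}{s-\alpha}\,ut^s\in\Lambda_1(u)$. Hence $\beta_u$ divides $c\beta_u/(s-\alpha)$, contradicting $c(\alpha)\ne0$. ∎

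## 3. Eigenvalues as twisted cohomology

The number $1$ belongs to both $E$ and $R_m$. Indeed, by coprimality there are points arbitrarily near $x_0$ where $F=0$ and $G\ne0$. At such points $\Phi$ fixes the nonzero class $1\in H^0(M_x)$. Also, setting $s=-1$ in (1) gives $b(-1)/F\in\mathcal O_{X,x_0}[1/G]$, which forces $b(-1)=0$.

So we only need to consider $\lambda=e^{2\pi i\alpha}\ne1$.

**Lemma 3.** *Let $\lambda=e^{2\pi i\alpha}\ne1$, let $q=(x,0)$, and let $g$ be $h$ or $Gh$. If $H^*_q(g,\alpha)\ne0$, then $F(x)=0$ and $\lambda$ is an eigenvalue of $\Phi$ at $x$. Conversely, if $\lambda$ is such an eigenvalue, then $H^k_q(g,\alpha)\ne0$ for some $k\le n$.*

*Proof.* Let $\Delta$ be the disc of radius $\delta$. Put $B'=B\setminus\{F=G=0\}$ if $g=h$, and $B'=B\setminus\{G=0\}$ if $g=Gh$. Inside $B'\times\Delta^*$, the smooth closed hypersurface $\{h=0\}$ is the graph of $f|_T$. Its complement is $U=(B\times\Delta)\setminus\{tg=0\}$.

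Since $\lambda\ne1$, the Künneth formula gives $H^*(B'\times\Delta^*,L_\alpha)=0$. The Gysin sequence then gives
$$H^{j+1}(U,L_\alpha)\cong H^j(T,f^{-1}L_\alpha),$$
compatibly with shrinking. If $F(x)\neq0$, then $T$ is empty for small radii. Otherwise we have the Wang sequence
$$\cdots\to H^j(T,f^{-1}L_\alpha)\to H^j(M_x)\xrightarrow{\ \Phi-\lambda\ }H^j(M_x)\to H^{j+1}(T,f^{-1}L_\alpha)\to\cdots .$$
Both claims follow, because $M_x$ is Stein of dimension $n-1$ and so $H^j(M_x)=0$ for $j\ge n$. ∎

## 4. Roots give eigenvalues: proof of (b)

Put $g=Gh$. By (A), some $u=g^{-r}$ generates $\mathcal O_W[1/g]$ near $p$, so $u_m\in\mathcal Du$. By Lemmas 1 and 2(i), a nonintegral root of $b_{f,m}$ is congruent modulo $\mathbb Z$ to a root $\alpha$ of $\beta_u$. Choose such an $\alpha$ with least real part, and put
$$\mathcal A=\mathcal O_W[1/(tg)]t^\alpha,\qquad \mathcal B=\mathcal D_W\,ut^{\alpha+1}\subset\mathcal A .$$
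The holonomic module $\mathcal A/\mathcal B$ is supported in $\{t=0\}$, and it is nonzero at $p$ by Lemma 2(ii).

Take a component of its support through $p$, say of codimension $k$. At a general point $q$ of this component, (B) gives
$$\mathcal H^k\mathrm{DR}(\mathcal A/\mathcal B)_q\ne0,\qquad \mathcal H^{k+1}\mathrm{DR}(\mathcal B)_q=0 .$$
By the long exact sequence and (C), $H^k_q(g,\alpha)\ne0$. Such points $q$ exist in every neighbourhood of $p$, so $e^{2\pi i\alpha}\in E$ by Lemma 3. ∎

## 5. Eigenvalues give roots: proof of (c)

Let $\Omega\subset W$ be a coordinate ball and let $g\not\equiv0$ be holomorphic on it. Put
$$\varphi=tg,\qquad Z=\{\varphi=0\},\qquad U=\Omega\setminus Z .$$

**Lemma 4.** *Let $\rho=t^ag^c$ with $a\in\mathbb C$ and $c\in\mathbb Z$, and let $\theta$ be the holomorphic form $\varphi\,d\rho/\rho$. Let $S$ be a current of degree $k$ on $\Omega$, with components $S_j$ of type $(j,k-j)$. Suppose that*
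$$\varphi\,dS+\theta\wedge S=0,\qquad \bar\partial S_0=0 .$$
*Then, on $U$, $\rho S$ is cohomologous to $\rho\,\omega/\varphi^k$ for some holomorphic $k$-form $\omega$ on $\Omega$.*

*Proof.* For a current $R$ of type $(j,*)$ on $\Omega$, put $\nabla R=\varphi\,\partial R+(\theta-j\,d\varphi)\wedge R$. On $U$ we have
$$d(\rho\varphi^{-j}R)=\rho\varphi^{-j-1}\nabla R+\rho\varphi^{-j}\bar\partial R .$$
So the differential operators $\nabla^2$ and $\nabla\bar\partial+\bar\partial\nabla$ vanish on $U$. Their coefficients are smooth, so they vanish on $\Omega$. Thus $(\nabla,\bar\partial)$ makes the currents on $\Omega$ a double complex, and $R\mapsto\rho\varphi^{-j}R|_U$ is a chain map.

The element $\sum_j\varphi^jS_j$ maps to $\rho S$. It is a cocycle, because $\bar\partial S_0=0$ and
$$\nabla(\varphi^jS_j)+\bar\partial(\varphi^{j+1}S_{j+1})=\varphi^j\big(\varphi\,\partial S_j+\theta\wedge S_j+\varphi\,\bar\partial S_{j+1}\big)=0 .$$
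Using the Dolbeault lemma for currents on a ball, subtract coboundaries to remove the components with $j=0,\dots,k-1$ in turn. What remains is a $\bar\partial$-closed current of type $(k,0)$, that is, a holomorphic form. ∎

**Proposition 5.** *Let $u=g^{-l}$, and suppose that $\beta(s)ut^s=P(s)ut^{s+1}$ near a point $q\in\{t=0\}$, with $P\in\mathcal D_{W,q}[s]$. If $\beta$ has no root in $\alpha+\mathbb Z$, then $H^k_q(g,\alpha)=0$ for $k\le l$.*

*Proof.* Take a class $\xi\in H^k(U,L_\alpha)$, where $\Omega$ is a ball about $q$ on which the equation holds. Triangulate $\Omega$ subanalytically, compatibly with $\{q\}$, $\{t=0\}$, $Z$ and $\{\operatorname{Im}t=0\}$. We may assume that $\operatorname{Re}\alpha<-1$. Each simplex is mapped by $t$ into a closed half-plane, on which every branch of $t^{-\alpha}$ is $C^1$.

**Step 1: $\xi$ has a representative with a pole of order at most $l$ along $g$.** By Poincaré duality, $\xi$ is represented by $t^\alpha S|_U$, where
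$$S=\sum_\sigma c_\sigma t^{-\alpha}[\sigma]$$
is a locally finite twisted chain with no boundary in $U$. Here $\sigma$ runs over the simplices of codimension $k$ not contained in $Z$, each with a constant $c_\sigma$ and a branch of $t^{-\alpha}$. By (D), $S$ is a current on all of $\Omega$, and
$$dS=-\alpha\,dt\wedge\sum_\sigma c_\sigma t^{-\alpha-1}[\sigma]+R,$$
where $R$ is a sum of integration currents over simplices in $Z$, with continuous coefficients.

Clearly $\varphi R=0$. Moreover $R$ has no component of type $(0,k+1)$, because forms of type $(n+1,*)$ restrict to zero on the hypersurface $Z$. So Lemma 4 applies with $\rho=t^\alpha$. Since $k\le l$, the class $\xi$ is represented by a closed form
$$t^au\,\omega,\qquad a=\alpha-k,\quad \omega\text{ holomorphic on }\Omega .$$

**Step 2: $\xi$ has representatives vanishing to any order in $t$.** Let $r\ge1$ bound the order of $P$. Fix an integer $\mu>l+r$, so that $\bar g^\mu u$ extends to a $C^r$ function on $\Omega$. Let $K$ be any integer, and put
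$$A_j(s)=\bar g^{\mu}u\,|t|^{2s}\,\bar t^{-K}t^j=\bar g^\mu\bar t^{\,s-K}\cdot ut^{s+j},\qquad j\in\mathbb Z .$$
When $2\operatorname{Re}s-K+j>r$, this function is $C^r$ on $\Omega$ and holomorphic in $s$. Since $P$ commutes with antiholomorphic factors,
$$\beta(s+j)A_j(s)=P(s+j)A_{j+1}(s).$$
Iterating continues each $A_j(s)$ meromorphically to $s\in\mathbb C$, as a distribution on $\Omega$. By the hypothesis on $\beta$, none of them has a pole at $s=a$.

Put $S(s)=A_0(s)\omega$. Since $t^au\omega$ is closed,
$$\partial S(s)=(s-a)A_{-1}(s)\,dt\wedge\omega,\qquad
\bar\varphi\,\bar\partial S(s)=\big(\mu\,\bar t\,d\bar g+(s-K)\,\bar g\,d\bar t\,\big)\wedge S(s).$$
These identities hold for $\operatorname{Re}s\gg0$, and hence by continuation at $s=a$, where the first becomes $\partial S(a)=0$. So the conjugate current $\overline{S(a)}$ satisfies the hypotheses of Lemma 4 with $\rho=t^{K-\bar a}g^{-\mu}$.

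On $U$ we have $\bar\rho\,S(a)=t^au\omega$. Therefore $\xi$ is also represented by
$$\eta_K=\bar t^{\,K-a-k}\;\bar g^{\,-\mu-k}\;\overline{\omega_K},\qquad \omega_K\text{ holomorphic on }\Omega .$$
The exponent of $\bar g$ does not depend on $K$.

**Step 3: the periods of $\xi$ vanish.** The star of $q$ is the cone over its link, and this cone structure respects $Z$. So to see that $\xi$ is zero in $H^k_q(g,\alpha)$, it suffices to show that $\int_\gamma\xi=0$ for every finite piecewise linear twisted $k$-cycle $\gamma$ in the link minus $Z$.

Let $C$ be the cone over $\gamma$ with vertex $q$. It is compact and subanalytic, and it meets $Z$ only at $q$. By (D), $|g|\ge c|t|^\nu$ on $C$. Hence, for $K$ large, the coefficients of $\eta_K$ are $O(|t|^2)$ on $C$.

Let $\chi$ be a smooth function on $\mathbb C$ that equals $0$ near $0$ and $1$ outside the unit disc. By Stokes' formula and the finite volume of $C$, for small $\epsilon>0$,
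$$\int_\gamma\xi=\int_\gamma\eta_K=\pm\int_Cd\big(\chi(t/\epsilon)\big)\wedge\eta_K=O(\epsilon).$$
Letting $\epsilon\to0$ finishes the proof. ∎

**Proof of (c).** We have $\partial_t^{m-1}u_m=(m-1)!\,h^{-m}$. So for $m\ge n$,
$$h^{-n}\in\mathcal D[t^{-1}]u_m. \tag{2}$$
Let $\lambda=e^{2\pi i\alpha}\notin R_m$, so that $\lambda\ne1$. By Lemma 1, Lemma 2(i) and (2), $\beta_{h^{-n}}$ has no root in $\alpha+\mathbb Z$.

The Bernstein equation of $h^{-n}$ holds on a neighbourhood of $p$ that does not depend on $\lambda$. At every point $q=(x,0)$ of it, Proposition 5 gives $H^k_q(h,\alpha)=0$ for $k\le n$. By Lemma 3, $\lambda$ is not an eigenvalue at any such $x$. Thus $E\subset R_m$, and (b) gives equality. ∎

This completes the proof of the Theorem.

## 6. Complement: the optimal threshold

This section is not used above. Its first half does use Saito's bound.

**Proposition 6.** *Let $n\ge2$. Then $R_{n-1}=E$ for every $f$, while $R_{n-2}\ne E$ for some $f$.*

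*Proof of the equality.* The proof of (c) used $m\ge n$ only through (2). So it suffices to show that $\mathcal Q=\mathcal O_W[1/h]/\mathcal D_Wh^{1-n}$ is supported in $\{t=0\}$ near $p$.

Otherwise $t$ is nonconstant on a component of the support through $p$. At a general point $(x,c)$ of that component, (B) shows that $\mathcal Q/(t-c)\mathcal Q\ne0$. This module is a $\mathcal D_X$-quotient of $\mathcal O_X[1/(F-cG)]$ in which $(F-cG)^{1-n}$ maps to zero. But that element is a generator, because the roots of the b-function of a holomorphic germ in $n\ge2$ variables are greater than $-n$ [Sa, Theorem 0.4]. This is a contradiction.

*The example.* Put $m=n-2$. Choose pairwise coprime positive integers $d_1,\dots,d_{n-1}$ with $\sum 1/d_j<1$, and let $d$ be their product. In coordinates $(y,z_1,\dots,z_{n-1})$ take
$$Q=\sum z_j^{d_j},\qquad G=y^d,\qquad f=y+Q/y^d .$$
For a multi-index $a$, put $\ell(a)=\sum(a_j+1)/d_j$. Let $a^*=(d_j-2)_j$ and $\lambda=e^{-2\pi i\ell(a^*)}\neq1$.

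First we show that $\lambda\in E$. The function $th$ is weighted homogeneous with positive weights, so $H^*_p(h,\alpha)$ can be computed on all of $\mathbb C^{n+1}$. By Lemma 3 and its proof, we may therefore use the global fibre $\{f=t\}$. The substitution $z_j=y^{d/d_j}\zeta_j$ identifies it with $\mathbb C^{n-1}\setminus\{Q(\zeta)=t\}$. Its cohomology in degree $n-1$ is $H^{n-2}(\{Q=t\})$, on which $\lambda=\prod e^{2\pi i/d_j}$ is an eigenvalue [Mi, Theorem 9.1].

Now we show that $\lambda\notin R_m$. Invert all $s+i$ with $i\in\mathbb Z$, which affects only integral roots. Put $w=G^{-m}f^s$ and $\mathcal N_k=\sum_{i\ge k}\mathcal D_X[s]f^iw$. The shift $s\mapsto s+1$ maps $\mathcal N_k$ to $\mathcal N_{k+1}$. Differentiating $fw$ in $z_j$, and then using $y=f-Q/y^d$, gives
$$z_j^{d_j-1}y^{-d}w\in\mathcal N_1,\qquad yw\in\mathcal N_1. \tag{3}$$

Let $J=d(\ell(a^*)-m)$, an integer with $0<J<d$, and let $v_i=z^{a^*}y^{-i}f^iw$. Direct differentiation gives
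$$\partial_y(fv_i)+\sum_j\frac d{d_j}\,\partial_{z_j}(z_jv_{i+1})=(s+i+1)v_i+(J-i)v_{i+1}. \tag{4}$$
For $0\le i\le J$, shifting (3) shows that $z_jv_{i+1}\in\mathcal N_1$. If $v_i\in\mathcal N_0$, then its shift $fv_i$ lies in $\mathcal N_1$, and so do both sides of (4). Starting from $v_0\in\mathcal N_0$, induction shows that this holds for $i=0,\dots,J$. Reading (4) downwards from $i=J$ now gives $v_J,\dots,v_0\in\mathcal N_1$.

Thus $z^aw\in\mathcal N_1$ for all $a$ outside the finite set $I=\{a: 0\le a\le a^*,\ a\ne a^*\}$. Euler's identity reads
$$\big(s+1-md+(d+1)\ell(a)\big)z^aw=\partial_y(yz^aw)+\sum_j\frac{d+1}{d_j}\,\partial_{z_j}(z_jz^aw).$$
By (3) and descending induction on $|a|$, the product over $I$ of the linear factors on the left multiplies $w$ into $\mathcal N_1$. So every nonintegral root of $b_{f,m}$ is congruent modulo $\mathbb Z$ to $-\ell(a)$ for some $a\in I$. Since the $d_j$ are pairwise coprime, $\ell(a)\not\equiv\ell(a^*)$ for these $a$. Hence $\lambda\notin R_m$. ∎
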